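\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\zb}{\bar z}
\newcommand{\ep}{\epsilon}
\newcommand{\Df}{\Delta_\phi}
\newcommand{\gf}{\gamma_\phi}
\newcommand{\M}{\mathsf M}
\newcommand{\rS}{\mathsf S}
\newcommand{\rT}{\mathsf T}
\newcommand{\rA}{\mathsf A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\Li}{\mathrm{Li}}

\begin{document}

\begin{center}
{\Large\bf The Wilson--Fisher fixed point at fifth order\\ from the analytic conformal bootstrap}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the double discontinuity of $\langle\phi\phi\phi\phi\rangle$ in the $O(N)$ Wilson--Fisher model through order $\ep^5$. Crossing symmetry fixes the contribution of the degenerate twist-four operators up to a few constants, so that no mixing problem has to be solved and no ansatz is needed. We obtain the OPE coefficients and anomalous dimensions of all spinning twist-two operators at order $\ep^5$, for every spin and every $N$. In particular, we extend the central charges $C_T$ and $C_J$ by one order.
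\end{abstract}

\tableofcontents

\section{Introduction}

The Wilson--Fisher fixed point in $d=4-\ep$ dimensions is a standard testing ground for the analytic bootstrap. Few operators contribute to the singularities of $\langle\phi\phi\phi\phi\rangle$ at low orders in $\ep$, and these singularities determine the CFT data. A dispersion relation based on the single discontinuity gives the correlator and its OPE coefficients at order $\ep^2$ \cite{BDH,BDF}. The Mellin bootstrap gives the twist-two data at order $\ep^3$ \cite{GKSS}. Large spin perturbation theory and the Lorentzian inversion formula \cite{CH} reach order $\ep^4$ \cite{AHvL,HvL}, as do dispersive sum rules \cite{CPSZ}, in agreement with the four-loop anomalous dimensions of \cite{DGM}.

Partial results exist at the next order. The first terms at large spin were found in \cite{DK}, and five-loop dimensions up to spin two in \cite{HHKR}. For $N=1$, the five-loop twist-two dimensions were recently inferred for general spin from finitely many spins \cite{CDRS}, and the twist-four average that enters at this order was obtained from locality constraints with an ansatz in harmonic sums \cite{GS}. To our knowledge, the OPE coefficients of the spinning twist-two operators in $\phi\times\phi$, and hence the central charges, are known only to order $\ep^4$. For $N\neq1$ the same is true of their dimensions at general spin.

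In this note we compute all of these quantities at order $\ep^5$. For the Ising model, for example, we find
\begin{align}\label{ising}
\frac{C_T}{C_{T,\rm free}}={}&1-\frac{5}{324}\ep^2-\frac{233}{8748}\ep^3-\Big(\frac{100651}{3779136}-\frac{55\zeta_3}{2916}\Big)\ep^4\nonumber\\
&-\Big(\frac{4003273}{204073344}-\frac{3431\zeta_3}{104976}-\frac{55\zeta_4}{3888}+\frac{115\zeta_5}{2187}\Big)\ep^5+O(\ep^6)\,.
\end{align}
The new contributions to the double discontinuity come from the towers of twist two and twist four. Both obey simple wave equations in $d$ dimensions, and combined with crossing these equations leave only finitely many unknowns. We extract the CFT data directly and do not attempt to write the correlator itself in closed form.

The paper is organised as follows. Section~\ref{sec:basics} fixes the notation and lists our inputs and assumptions. In Section~\ref{sec:cross} we determine the double discontinuity. In Section~\ref{sec:data} we invert it, give the central charges and test the results. Three appendices collect sums, integrals and intermediate values.

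\section{Basics of the Wilson--Fisher Correlator}\label{sec:basics}

\subsection{Crossing Symmetry and Inversion}

We write
\begin{equation}
e=\ep/2\,,\qquad \lambda=1-e\,,\qquad \Df=\lambda+\gf\,,\qquad n=N+2\,,
\end{equation}
and $\langle\phi_{i_1}\phi_{i_2}\phi_{i_3}\phi_{i_4}\rangle=(x_{13}^2x_{24}^2)^{-\Df}F(z,\zb)$, with $u=z\zb$ and $v=(1-z)(1-\zb)$. We expand $F$ in the projectors on the singlet, traceless symmetric and antisymmetric representations $(\rS,\rT,\rA)$, normalised to sum to $\delta_{i_1i_4}\delta_{i_2i_3}$. Crossing symmetry reads
\begin{equation}\label{crossing}
F(z,\zb)=\M\,F(1-\zb,1-z)\,,\qquad
\M=\frac1{2N}\begin{pmatrix}2&n(N-1)&N(N-1)\\2&N-2&-N\\2&-n&N\end{pmatrix}.
\end{equation}
For a constant three-component vector $\alpha$ we write $\bar\alpha=\M\alpha$. Products of such vectors are taken componentwise.

Each component has an expansion $F=u^{-\Df}\sum a\,G_{\Delta,\ell}$. At small $z$ the blocks behave as $z^{(\Delta-\ell)/2}k_h(\zb)$,  where $h=(\Delta+\ell)/2$ and $k_h(z)=z^h{}_2F_1(h,h,2h,z)$. We parametrise the twists as $2\Df+2k+2x$, with $k=0,1,\dots$ and $x$ small. We will use
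\begin{gather}
\hat k_h=\frac{\Gamma(h)^2}{\Gamma(2h)}k_h\,,\quad r_h=\frac{\Gamma(h)^2}{\Gamma(2h-1)}\,,\quad J^2=\frac1j=h(h-1)\,,\quad T_p=\frac{\Gamma(h-1-p)}{\Gamma(h+1+p)}\,,\nonumber\\
y=\frac z{1-z}\,,\qquad \xi=\hat k_1=\log(1+y)\,,\qquad \kappa=\partial_h\hat k_h\big|_{h=1}=\xi\log y+2\Li_2(-y)\,,\\
\theta=(1+y)\partial_y\,,\qquad C=y^2\partial_y\theta\,,\qquad D=\partial_y\,y\,\theta\,.\nonumber
\end{gather}
They satisfy $Ck_h=J^2k_h$, $D^2=y^{-2}C^2$ and $\theta\kappa=\log y-\xi/z$. Harmonic sums $S_{a,b,\dots}$ have argument $h-1$ unless another is shown.

The double discontinuity in the $s$ channel is $2\pi^2W$, where
\begin{equation}
W=u^{-\Df}\sum a\,\frac{\sin^2\pi x}{\pi^2}\,G_{\Delta,\ell}\,.
\end{equation}
We call $\cW(y,L)=(1-z)^{\Df}W|_{\zb\to1}$, with $L=\log(1-\zb)$, the \emph{boundary value} of $W$. At leading twist the inversion formula \cite{CH} states that
\begin{equation}\label{inv}
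U^{(0)}+U^{(1)}L+\dots=\M\,I[\cW]\,,\qquad I[w]=\int_0^\infty dy\;\hat k_h\Big(\frac1{1+y}\Big)w(y)\,,
\end{equation}
generates the data of the operator of spin $\ell$ through
\begin{equation}\label{data}
x(h)=\frac{U^{(1)}}{U^{(0)}}\,,\qquad a=\frac{2r_h\,U^{(0)}}{1-x'(h)}\,,\qquad h=\Df+\ell+x(h)\,.
\end{equation}
The spin is even for $\rS,\rT$ and odd for $\rA$. The basic properties of $I$ are
\begin{equation}\label{Ibasic}
I[y^p]=\Gamma(1+p)^2T_p\,,\qquad I[Dw]=J^2I[w]-w(0)\,,
\end{equation}
which imply $I[1]=j$, $I[\xi]=j^2$ and $I[\kappa]=-2S_1j^2$.

As in \cite{AHvL,HvL}, we assume that the inversion formula holds order by order in $\ep$, for $\ell\geq1$ at twist two and for $\ell\geq0$ at twist four. Its use at $\ell=0$ is tested in Section~\ref{sec:const}.

\subsection{Operators and Spectrum}

It is convenient to expand in the critical $\overline{\rm MS}$ coupling $g$ of the interaction $2\pi^2g(\phi^2)^2$, because the coefficients are then polynomials in $N$. We take the following from diagrammatic computations \cite{Kleinert,CPV,review}:
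\begin{align}
\ep={}&(N+8)g-3(3N+14)g^2+\Big[\tfrac{33N^2+922N+2960}{8}+12(5N+22)\zeta_3\Big]g^3\nonumber\\
&-\Big[\tfrac{-5N^3+6320N^2+80456N+196648}{48}+2(63N^2+764N+2332)\zeta_3\nonumber\\
&\qquad-6(N+8)(5N+22)\zeta_4+40(2N^2+55N+186)\zeta_5\Big]g^4+\dots,\label{epsg}\\
\frac{\gf}{n}={}&\tfrac14g^2-\tfrac{N+8}{16}g^3+\tfrac{5(100+18N-N^2)}{64}g^4\nonumber\\
&-\Big[\tfrac{39N^3+296N^2+22752N+77056}{768}-\tfrac{N^3-6N^2+64N+184}{16}\zeta_3+\tfrac{3(5N+22)}2\zeta_4\Big]g^5+\dots.
\end{align}
The two scalars $\phi^2$ have $x=\sigma$, with
\begin{equation}
\sigma_\rS=n\Big(\tfrac12g-\tfrac32g^2+\tfrac{31N+230}{16}g^3+\dots\Big)\,,\qquad
\sigma_\rT=g-\tfrac{N+6}2g^2+\tfrac{230+47N-2N^2}{8}g^3+\dots,
\end{equation}
and the two scalars $\phi^4$ have
\begin{equation}\label{phi4}
x_\rS=\tfrac{N+8}2g-\tfrac{37N+170}4g^2+\dots,\qquad x_\rT=4g-\tfrac{15N+170}4g^2+\dots.
\end{equation}
We trade the OPE coefficients of $\phi^2$ for
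\begin{equation}\label{X}
X=a_{\phi^2}\,\frac{\sigma\sin\pi\sigma}{\pi}\,\frac{\Gamma(2+2\nu)}{\Gamma(1+\nu)^2}\,,\qquad \nu=\sigma+\gf-e\,,\qquad X_\rA=0\,.
\end{equation}
The known value $a_{\phi^2}=2(1-2\sigma+\dots)$ gives $X=2\sigma^2(1-2e)+O(g^4)$. The higher orders will follow from conservation laws.

Next we identify the operators that contribute to $W$. For external dimension $\lambda$, acting with $\Box_1\Box_2$ on $\langle\phi\phi O\rangle$ produces the factor $k(k-1)J^2$, where $2\lambda+2k$ is the twist of $O$. By the equation of motion, the result is of the form $g^2\langle\phi^3\phi^3O\rangle$ \cite{RT,HKO}. Hence every operator with $k\geq2$ has $a=O(g^4)$ and enters $W$ only at order $g^6$. Through order $g^5$ we are left with the identity, the scalars $\phi^2$, and two towers that start at order $g^4$:
\begin{align}
W_2&=\sum_{h=\lambda+\ell}2r_hA_2\,\hat G_{0,h}\qquad(\ell\geq1)\,,\label{W2}\\
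W_4&=\sum_{h=\lambda+1+\ell}\Big[2r_hA\,\hat G_{k,h}+\partial_h\big(2r_hB\,\hat G_{k,h}\big)+2r_hB\,(\partial_k-2)\hat G_{k,h}\Big]_{k=1}\,.\label{W4}
\end{align}
Here $\hat G_{k,h}$ is $u^{-\lambda}$ times the block of twist $2\lambda+2k$. The functions $A(h)$ and $B(h)$ encode the sums over degenerate twist-four operators,
\begin{equation}\label{moments}
\langle ax^3\rangle=2r_hB\,,\qquad \langle ax^2\rangle=2r_h(A-2B)+\partial_h(2r_hB)\,.
\end{equation}
The function $A_2$ needs only the twist-two data at order $g^3$. They follow from \eqref{Uid} and \eqref{U1s} below, which give
\begin{equation}\label{A2}
A_2=(\alpha-2\alpha'S_1)j^2\,,\qquad \alpha=\bar X^2\,,\qquad \alpha'=\bar X\,\M\big(X(2\sigma-e)\big)\,.
\end{equation}
Explicitly,
\begin{align}
\alpha&=\tfrac{g^4}4\big(9n^2,\,(N+6)^2,\,n^2\big)-\tfrac{g^5}2\big(15n^2(N+8),\,(N+6)(N^2+22N+80),\,n^2(N+12)\big)\,,\nonumber\\
\alpha'&=\tfrac{g^5}8\big(-3n^2(N+8),\,(N+6)(N^2-2N-16),\,n^2N\big)\,.\label{alphas}
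\end{align}

\section{The Double Discontinuity at Fifth Order}\label{sec:cross}

\subsection{Wave Equations for Conformal Blocks}\label{sec:wave}

Since $B=O(g^5)$, the terms that contain it can be evaluated with the four-dimensional blocks \cite{DO},
\begin{equation}\label{4d}
\hat G_{k,h}=\frac{k_k(z)k_h(\zb)-k_k(\zb)k_h(z)}{\zb-z}\,.
\end{equation}
For the other terms we need $d$-dimensional blocks. Consider
\begin{equation}
\cL=v\Big[\partial_z\partial_{\zb}+\lambda\,\frac{\partial_z-\partial_{\zb}}{\zb-z}\Big]\,,
\end{equation}
which is $\frac14x_{23}^2\Box_2$ in the frame $x_4=\infty$. Blocks of twist $2\lambda$ are those of the free theory, and so are harmonic. Blocks of twist $2\lambda+2$ are annihilated by $\Box_1\Box_2$. For equal external dimensions, being harmonic in $x_1$ and in $x_2$ are equivalent conditions. Therefore
\begin{equation}
\cL\,\hat G_{0,h}=0\,,\qquad \cL^2\hat G_{1,h}=0\,.
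\end{equation}

Let $\cH[f]$ be the solution of $\cL\cH=0$ that equals $\zb^{-\lambda}f(\zb)$ at $z=0$. Its boundary value is
\begin{equation}\label{harm}
f(\zb\to1)+\sum_{p\geq1}\frac{(-y)^p}{p}\,\frac{\Gamma(\lambda+p)}{\Gamma(\lambda-p)}\,\frac{M_f(p)}{\Gamma(p)^2}\,,\qquad M_f(p)=\int_0^\infty dy\,y^{-p-1}f\,,
\end{equation}
where $M_f$ is continued analytically in $p$. To see this, note that $\cH[f]$ is a superposition of the harmonic functions $[(1-tz)(1-t\zb)]^{-\lambda}$, for which \eqref{harm} is the binomial series. Now $\hat G_{0,h}=\cH[k_h]$ and $\cL\hat G_{1,h}=\cH[\theta k_h]$, and $\cL$ acts on boundary values as $-\theta\partial_L$. Together with
\begin{equation}\label{mellin}
M_{\hat k_h}=\Gamma(p)^2\,T_{p-1}\,,\qquad M_{\theta\hat k_h}=p\,\Gamma(p)^2J^2\,T_p\,,
\end{equation}
this gives, exactly in $d$, the whole boundary value at twist two and its $L$-dependent part at twist four.

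The $L$-independent part at twist four is needed to first order in $e$. Suppose $f=y^{-e}\sum_{p\geq1}(-y)^pc(p)$, with $c$ analytic. Then $M_f(p)=-\pi c(p+e)/\sin\pi(p+e)$, and the sum in \eqref{harm} becomes
\begin{equation}\label{Lambda}
-(1+e\Lambda)\sum_{p\geq1}(-y)^pc(p)\,,\qquad \Lambda:\ c(p)\mapsto c'(p)-\frac{c(p)}p\,.
\end{equation}
The commutator $[\cL,\log v]$ is a dilatation around $x_3$ plus a constant, so it preserves harmonic functions. The solutions of $\cL^2W=0$ that vanish at $z=0$ are thus
\begin{equation}
W=-\log v\;\cH[f]-\cH[\xi f]\,.
\end{equation}
At $e=0$ this is \eqref{4d} with $k=1$ and $k_h\to f$, and the $L$-independent boundary value is a multiple of $\xi$. By \eqref{Lambda}, its correction is $e\,\delta_0[f]$, where
\begin{equation}\label{delta0}
\delta_0[f]=[\Lambda,\xi]\,f\quad\text{modulo multiples of }\xi\,.
\end{equation}
We choose the multiple so that $\delta_0=O(y^2)$. Note that only the four-dimensional $f$ is needed here.

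\subsection{Crossing Symmetry and Twist-Four Operators}

The terms of $F$ with at least two powers of both $\log z$ and $L$ are mapped to themselves by crossing, a fact familiar from loops in AdS \cite{AABP}. A single block is linear in $L$, so only the towers produce such terms. Hence
\begin{equation}
\rho=\partial_{\log z}^2\,\partial_L^2F=\partial_L^2W_2+\partial_L^2W_4\equiv\rho_2+\rho_4
\end{equation}
satisfies \eqref{crossing}. Through order $g^5$ it is linear in $\log z$, and therefore also in $L$. Let $\eta=(1-\zb)/\zb$, which crossing exchanges with $y$. At small $z$,
\begin{equation}\label{rhoz}
\zb^\lambda\rho_2=p_2(\eta)+O(z)\,,\qquad \zb^\lambda\rho_4=z\big[p_A(\eta)+(\log z-2)\,p_B(\eta)\big]+O(z^2)\,,
\end{equation}
and the inversion formula gives $A_2=I[p_2]$, $A=I[p_A]$, $B=I[p_B]$. From \eqref{A2} we know that $p_2=\alpha\xi+\alpha'\kappa$.

We now apply $u\cL$, which commutes with crossing and annihilates $\rho_2$. As $z\to0$,
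\begin{equation}\label{lim1}
u\cL\rho\simeq-z(1-\zb)\,\zb^{-\lambda}\;\theta\big[p_A+(\log z-1)p_B\big](\eta)\,.
\end{equation}
By crossing, $u\cL\rho$ also vanishes linearly at $\zb=1$, up to logarithms. We can compute that limit from \eqref{W4}. The last term of \eqref{W4} contributes $\kappa(y)p_B(\eta)/(\zb-z)$ to $\rho$, and the other terms contribute a harmonic function to $\cL\rho$. The equation $\cL\cH=0$ shows that the leading term of a harmonic function vanishing at $\zb=1$ depends on $z$ as $(1-z)^{-\lambda}$. So, as $\zb\to1$,
\begin{equation}\label{lim2}
u\cL\rho\simeq-z(1-\zb)(1-z)^{-\lambda}\big[c(L)+\theta\kappa(y)\;\theta p_B(\eta\to0)\big]\,,
\end{equation}
with $c(L)$ linear in $L$.

Crossing exchanges \eqref{lim1} and \eqref{lim2}. It follows that $\theta p_A$ and $\theta p_B$ are linear combinations of $1$ and $\theta\kappa$. Matching the coefficients, with $\theta\kappa(\eta\to0)=L-1$, gives
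\begin{equation}
\theta p_A=\beta_0+\bar\beta_1\,\theta\kappa\,,\qquad\theta p_B=\beta_1+\beta_2\,\theta\kappa\,,\qquad\bar\beta_0=\beta_0\,,\quad\bar\beta_2=\beta_2\,.
\end{equation}
To fix the integration constants we set $\zb=1$. There $\rho_2$ vanishes, because $p_2(0)=0$, and crossing requires $(1-z)^\lambda\rho_4=\bar\alpha\xi+\bar\alpha'\kappa$. Comparing with \eqref{rhoz}, we find $p_A(0)=\bar\alpha$ and $p_B(0)=\bar\alpha'$. We conclude that
\begin{equation}\label{AB}
A=\bar\alpha\,j+(\beta_0-2\bar\beta_1S_1)\,j^2\,,\qquad B=\bar\alpha'j+(\beta_1-2\beta_2S_1)\,j^2\,.
\end{equation}
The dependence on the spin is thus completely fixed. At order $g^4$ this argument replaces the transcendentality ansatz of \cite{AHvL}.

\subsection{Fixing the Constants}\label{sec:const}

The twist-four operator of lowest spin is non-degenerate in each representation. The formulas for $\langle a\rangle$ and $\langle ax\rangle$ in Appendix~\ref{app:first} give
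\begin{gather}
a_{\rS,0}=\tfrac n2g^2\big(1-3(N+8)g\big)\,,\qquad a_{\rT,0}=\tfrac{N+4}4g^2\big(1-\tfrac{N+48}2g\big)\,,\nonumber\\
a_{\rA,1}=\tfrac n{18}g^2\,,\qquad x_{\rA,1}=g\,,\label{low}
\end{gather}
up to higher orders. Once $\beta_2$ is known, we insert \eqref{phi4} and \eqref{low} in \eqref{moments}. The three values of $ax^3$ fix $\beta_1$. The two scalar values of $ax^2$ fix $\beta_0$, which has only two independent components.

We obtain $\beta_2$ from the equation of motion, which relates $\Box_1\Box_2\Box_3\Box_4F$ to $\langle\phi^3\phi^3\phi^3\phi^3\rangle$. In four dimensions the Laplacians act on $(\zb-z)F$ as $z^{-2}C^2$ in each variable, up to normalisation. Since
\begin{equation}
z^{-2}C^2z^p=p^2(p-1)^2z^{p-2}-2p^4z^{p-1}+p^2(p+1)^2z^p\,,
\end{equation}
two logarithms are needed to create a pole. In the result, the coefficient of $1/(u^2v)$ at order $g^4$ is therefore $\alpha$, and that of $\log u\log v/(uv)$ at order $g^5$ is $\beta_2$.

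Let $V_{ijkl}=\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}$. The first term is the Wick graph with double lines $(12)$, $(34)$ and single lines $(14)$, $(23)$. It has symmetry factor $\frac14$, and its four tensors $V$ contract to $4\alpha/g^4$, which fixes the normalisation. The second term comes only from the cycle $(1234)$ with one vertex attached to all four points. Its symmetry factor is $1$. The vertex supplies the connected correlator at order $g$, which behaves as $-gV\log u\log v$. The three terms of this $V$ turn the cycle into the previous graph, its crossed image and the tetrahedron, whose tensor is $(5N+22)V$. Adding them gives $\beta_2$.

Writing $\beta_0=\beta+2\zeta_2\beta_2$, we find
\begin{align}
\beta_2&=-g^5\big(n(N^2+20N+60),\ N^2+34N+120,\ n(N+6)\big)\,,\nonumber\\
\beta_1&=g^5\big(\tfrac n2(7N^2+26N+48),\ 48+10N-N^2,\ 0\big)\,,\label{betas}\\
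\beta&=g^4(5N+22)\,(n,2,0)\nonumber\\
&\quad-g^5\big(n(17N^2+222N+652),\ 36N^2+452N+1304,\ -2n(N+4)\big)\,.\nonumber
\end{align}
This completes the determination of $W$ through order $g^5$.

No spin-two data were used, so they test the use of \eqref{AB} at $\ell=0$. The two singlets of spin two have $x=(3N-4\pm\sqrt{9N^2-8N+624})\,g/12$ \cite{review}. The four moments $\langle a\rangle,\dots,\langle ax^3\rangle$ must then satisfy two linear relations at leading order, and they do so for all $N$. For $N=1$ a single operator contributes, and we obtain
\begin{equation}
a=\frac{\ep^2-\ep^3}{1440}\,,\qquad 4ax^2=\frac{\ep^4}{7290}-\frac{97\,\ep^5}{524880}\,,\qquad 2x=\frac49\ep-\frac{25}{324}\ep^2\,.
\end{equation}
This agrees with the values $-97/524880$ and $-0.07716(2)$ of \cite{GS}. Also, \eqref{low} gives $a_{\phi^4}=\frac{\ep^2}{54}(1-\frac{47}{27}\ep)$, as found in \cite{CPSZ} without assuming analyticity down to spin zero.

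\section{Computing the Twist-Two Data}\label{sec:data}

\subsection{Identity and Scalar Exchange}

In every representation the identity contributes
\begin{equation}\label{Uid}
U^{(0)}_{\bf 1}=\frac{\Gamma(h+\Df-1)}{\Gamma(\Df)^2\,\Gamma(h-\Df+1)}\,.
\end{equation}
The double series for the scalar block \cite{DO} gives the boundary value
\begin{equation}
\cW_{\phi^2}=-X\frac{\sin\pi\sigma}{\pi\sigma}\Big[L+2S_1(\nu)+\partial_\delta\Big]\varphi\Big|_{\delta=0}\,,\qquad
\varphi=y^\sigma{}_2F_1(1+q_1,q_2,1+q_1+q_2,-y)\,,
\end{equation}
where $q_1=\nu+\delta$, $q_2=\sigma-s$ and $s=\delta-\gf$. Counting $\delta$ as order $g$, we need $\varphi$ through fourth order. Acting with $Dy^p=p^2y^{p-1}+p(p+1)y^p$ on the series, we find to this accuracy
\begin{equation}
(D-s)\varphi=\sigma^2y^{\sigma-1}+q_1q_2^2\,y^{\sigma-1}\big[(2s-q_1)\Li_2(-y)-\xi\big]+s^2(1+\sigma\,\theta\kappa)\,.
\end{equation}
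By \eqref{Ibasic}, the left-hand side inverts to $(J^2-s)I[\varphi]$. All our results can be written in terms of
\begin{gather}
R_p=\frac{\Gamma(1+p)\Gamma(h-p)}{\Gamma(1-p)\Gamma(h+p)}\,,\quad Z=\zeta_3-S_3\,,\quad E_m=\sum_{i\geq0}\frac{2(-1)^i}{(h+i)^m}\,,\quad E=E_2\,,\quad \tilde E=E-\zeta_2\,,\nonumber\\
P=I\Big[\frac{\log y}{1+y}\Big]\,,\qquad K=I\Big[\frac{\xi}{1+y}\Big]\,,\qquad \Phi=I\Big[\frac\kappa y\Big]\,,\qquad \Psi=I\Big[\frac\kappa{1+y}\Big]\,.
\end{gather}
The last four are expressed through harmonic sums in Appendix~\ref{app:int}. With the integrals listed there, the scalars contribute
\begin{align}
U^{(1)}_{\phi^2}&=-\M\,Y\,,\qquad Y=X\,\frac{R_\sigma-2\nu\sigma^2Z}{J^2+\gf}\,,\label{U1s}\\
U^{(0)}_{\phi^2}&=\M\Big\{2Xj\Big[\big(\sigma^2-2\nu(\sigma+\gf)\big)ZR_\sigma-\nu^2\sigma\big(2S_1Z+\tfrac12\Phi\big)\Big]\nonumber\\
&\qquad\quad-Y\Big[2S_1(\nu)+\frac{1-2\gf}{J^2+\gf}\Big]\Big\}\,,\label{U0s}
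\end{align}
up to terms of order $g^6$.

\subsection{The Two Towers}

Define
\begin{equation}
\cS[f]=\sum 2r_hf(h)\,k_h\,,\qquad \Sigma[f]=\sum2(2h-1)j^2f(h)\,,
\end{equation}
with the sums running over $h=h_0,h_0+2,\dots$. A dot will denote $\partial/\partial h_0$. In four dimensions $h_0=2$ for odd spin at twist two and for even spin at twist four, and $h_0=3$ otherwise. In $d$ dimensions $h_0$ is lowered by $e$. The sums we need are in Table~\ref{tab:sums}. As $\zb\to1$,
\begin{equation}\label{coll}
\cS[j^2f]\to-L\,\Sigma[f]-2\Sigma[S_1f]\,,\qquad \cS[j]\to\tfrac12L^2+c_1L+c_0\,.
\end{equation}
The inversions follow from \eqref{Ibasic} and $D^2=y^{-2}C^2$:
\begin{equation}\label{IS}
I\big[\cS[j^2f]\big]=j^2I\big[y^{-2}\cS[f]\big]\,,\qquad I\big[\cS[j]\big]=j\,I\big[D\cS[j]\big]\,.
\end{equation}
Finally, the sums of \eqref{mellin} over a tower are evaluated with
\begin{equation}\label{tele}
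\sum2(2h-1)T_p=\frac{\Gamma(h_0-1-p)}{p\,\Gamma(h_0-1+p)}\,,\qquad J^2T_p=T_{p-1}+p(p+1)T_p\,,
\end{equation}
where the first sum telescopes.

\paragraph{Twist two.} From \eqref{harm},
\begin{equation}\label{bW2}
\cW_2=\cS[A_2](\zb\to1)+2\alpha'\cS[j^2S_1](z)+\alpha\,w\,,\qquad w=\sum_{p\geq1}\frac{(-y)^p}p\,m_p[j^2]\,,
\end{equation}
where $m_p[f]=\frac{\Gamma(\lambda+p)}{\Gamma(\lambda-p)}\sum2(2h-1)f\,T_{p-1}$. By \eqref{tele},
\begin{equation}
m_p[f]=p(p-1)\big(m_p[jf]-m_{p-1}[jf]\big)-e\lambda\,m_{p-1}[jf]\,.
\end{equation}
To first order in $e$, the combination $m_{p+2}[1]+e\,m_{p+1}[j]$ equals $p+eS_1(p+1)$ for even spin and $-p-2-eS_1(p+1)$ for odd spin. Using the recursion twice, we get
\begin{equation}
D(D+e)w=-\frac{\cS[1]}{y^2}-e\,\Sigma[1]\pm e\,\frac{\xi^2}{2y^2}\,,\qquad (D+e)w\big|_{y=0}=e\,\Sigma[j]\,,
\end{equation}
with the upper sign for even spin and with integer $h_0$ on the right-hand sides. This is inverted by \eqref{Ibasic}.

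\paragraph{Twist four.} Let $f_A=\cS[A]+\dot\cS[B]$ and $f_B=\cS[B]$. Using $\kappa(\zb\to1)=-2\zeta_2$, Section~\ref{sec:wave} gives
\begin{equation}\label{bW4}
\cW_4=\xi\,f_A(\zb\to1)+\kappa\,f_B(\zb\to1)+L\,f_A(z)+2\zeta_2f_B(z)+e\,(L\,\delta_1+\delta_0)\,.
\end{equation}
Here, as in \eqref{bW2}, only the first term is evaluated with the shifted $h_0$. The corrections $\delta_1,\delta_0$ are $O(y^2)$ and linear in $A$. Since $\beta_\rA=O(g^5)$, we need them for $A=j$ with both parities of the spin, and for $A=j^2$ with even spin.

We start with $\delta_1$. Let $s_p$ be the coefficient of $(-y)^p$ in $-\theta\partial_L\cW_4$. Equations \eqref{mellin} and \eqref{tele} give, for $p\geq1$,
\begin{equation}
\begin{array}{lll}
A=j\,,\ \text{even:}& s_p=\frac1p\,, & \delta_1=0\,,\\[3pt]
A=j\,,\ \text{odd:}& s_p=\frac1p-\frac2{p+\lambda}\,, & D\delta_1=2\xi/y-2\,,\\[3pt]
A=j^2,\ \text{even:}& p(p+1)s_p-\big(p(p-1)+e\lambda\big)s_{p-1}=\frac1p\,,\ & D^2\delta_1=\zeta_2-\Li_2(z)\,.
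\end{array}
\end{equation}

For $\delta_0$ we write $\theta\delta_0=\sum_{p\geq1}(-y)^pb_p$. The sum $\cS[j]$ equals $\frac12\xi^2$ for even spin and $\frac12\xi^2+2\Li_2(z)-2\xi$ for odd spin. Applying \eqref{delta0} to the Taylor coefficients gives $b_p[\xi]=0$ and
\begin{equation}
b_p\big[\tfrac12\xi^2\big]=\frac{\zeta_2-S_2(p)}p+\frac{S_1(p)}{p^2}\,,\qquad
b_p\big[\Li_2(z)\big]=\frac{\zeta_2}p-\frac{S_1(p)}{p^2}-\frac{2\zeta_2-S_2(p)}{p+1}\,.
\end{equation}
For $A=j^2$ we may replace $\cS[j^2]$ by
\begin{equation}
\cA=\cS[j^2]-\zeta_2\xi=\sum_{p\geq1}\frac{(-y)^p}p\Big(\zeta_2+S_2(p)-\frac{S_1(p)}p\Big)\,,
\end{equation}
which is bounded at large $y$ and obeys $C\cA=\frac12\xi^2$. We have $[C,\xi]=2y^2\partial_y$ and, on Taylor coefficients, $[\Lambda,y^2\partial_y]=y+\int_0^y$ and $[\Lambda,C]=2y\theta-1+y-\int_0^y$. The Jacobi identity then gives
\begin{equation}
\theta C\,\delta_0[\cA]=\theta\,\delta_0\big[\tfrac12\xi^2\big]+2(1+y)\cA-\int_0^y\cA\,,
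\end{equation}
up to a polynomial of degree one. This determines $b_p$ for $p\geq2$ from $b_1$. At $p=1$, \eqref{delta0} gives $b_1=\int_0^\infty dy\,y^{-2}\,\hat k_2\,\cS[j^2]=\frac32(\zeta_2-\zeta_3)$. Summing the three series,
\begin{align}
D\,\delta_0\big[\tfrac12\xi^2\big]&=-2\zeta_2(\xi+z)-\cA-y\partial_y\cA\,,\nonumber\\
D\,\delta_0\big[\Li_2(z)\big]&=y\partial_y\cA+\zeta_2(2z-\xi)+\int_0^y\frac{dy}y\,\Li_2(z)\,,\\
D^2\delta_0[\cA]&=3\zeta_3-\frac{2\zeta_2}{1+y}+\cA+\theta\cA+y\partial_y\cA\,.\nonumber
\end{align}

Every term of \eqref{bW2} and \eqref{bW4} can now be inverted with \eqref{coll}, \eqref{IS} and Appendix~\ref{app:int}. The outcome is Table~\ref{tab:towers}.

\begin{table}[p]
\centering\footnotesize
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{lll}
\toprule
Factor & Coefficient of $L$ & Coefficient of $1$\\
\midrule
\multicolumn{3}{l}{\emph{Even spin} ($\rS$, $\rT$)}\\
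$\alpha$ & $(\zeta_2-2)j$ & $(4Z-\zeta_3)j+(E-2)j^2$\\
$e\alpha$ & $(3\zeta_3-4)j$ & $(4\zeta_2-7\zeta_4+\frac12E^2)j+(2S_3-\tilde E-4)j^2-\tilde Ej^3$\\
$\alpha'$ & $\zeta_3j$ & $4\zeta_4j+Kj^2$\\
$\bar\alpha$ & $j^3+j^2-Ej$ & $0$\\
$e\bar\alpha$ & $-2\zeta_2j^2$ & $(\zeta_2E+E_4)j-(E+\zeta_2)(j^2+j^3)-3\zeta_3j^2$\\
$\bar\alpha'$ & $2\zeta_2j^2-2S_1(j^2+j^3)-Pj$ & $3\zeta_3j^2+2\zeta_2(j^3+j^2-Ej)$\\
$\beta$ & $\tilde Ej^2$ & $-3\zeta_3j^2$\\
$e\beta$ & $-3\zeta_3j^2-\tilde Ej^3$ & $-(5\zeta_4+\zeta_2E+\frac12E^2+E_4)j^2+(3\zeta_3+2\tilde E)j^3+\tilde Ej^4$\\
$\beta_1$ & $(3\zeta_3+2\zeta_2S_1+P-2Z)j^2$ & $(5\zeta_4+6\zeta_3S_1+2\zeta_2E)j^2$\\
$\bar\beta_1$ & $(3\zeta_3-4Z+K)j^2$ & $8\zeta_4j^2$\\
$\beta_2$ & $-(10\zeta_4+6\zeta_3S_1+2\Phi-\Psi)j^2$ & $\big(6\zeta_2\zeta_3-30\zeta_5-16\zeta_4S_1-2\zeta_2(4Z-K)\big)j^2$\\
\midrule
\multicolumn{3}{l}{\emph{Odd spin} ($\rA$)}\\
$\alpha$ & $-\zeta_2j$ & $-3\zeta_3j-Ej^2$\\
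$e\alpha$ & $-3\zeta_3j$ & $-(5\zeta_4+\frac12E^2)j+(2S_3+\tilde E)j^2+\tilde Ej^3$\\
$\alpha'$ & $3\zeta_3j$ & $8\zeta_4j+(4Z-K)j^2$\\
$\bar\alpha$ & $j^3+j^2+Ej$ & $2\zeta_2j^2$\\
$e\bar\alpha$ & $4Zj-2\zeta_2j^2$ & $-(\zeta_2E+E_4)j+(E-3\zeta_2)(j^2+j^3)+(3\zeta_3+4Z)j^2$\\
$\bar\alpha'$ & $2\zeta_2j^2-2S_1(j^2+j^3)+(P-4Z)j$ & $-(3\zeta_3+4\zeta_2S_1)j^2+2\zeta_2(j^3+j^2+Ej)$\\
$\beta$ & $-4Zj-\tilde Ej^2$ & $-\zeta_3j^2$\\
$\bar\beta_1$ & $(\zeta_3-K)j^2$ & $4\zeta_4j^2$\\
$\beta_2$ & $-(2\zeta_4+2\zeta_3S_1+\Psi)j^2$ & $(2\zeta_2\zeta_3-10\zeta_5-8\zeta_4S_1-2\zeta_2K)j^2$\\
\bottomrule
\end{tabular}
\caption{The terms of $I[\cW_2+\cW_4]$ through order $g^5$. In each representation, multiply every row by the corresponding component of its factor, given in \eqref{alphas} and \eqref{betas}, and add the rows. Acting with $\M$ on the two resulting vectors gives $U^{(1)}_{\rm tow}$ and $U^{(0)}_{\rm tow}$.}\label{tab:towers}
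\end{table}

\subsection{OPE Coefficients and Central Charges}

Our main result is
\begin{equation}\label{main}
U^{(0)}=U^{(0)}_{\bf 1}+U^{(0)}_{\phi^2}+U^{(0)}_{\rm tow}+O(g^6)\,,\qquad U^{(1)}=U^{(1)}_{\phi^2}+U^{(1)}_{\rm tow}+O(g^6)\,.
\end{equation}
It still contains $X_\rS$ and $X_\rT$. Conservation of the stress tensor and of the $O(N)$ current requires
\begin{equation}\label{cons}
U^{(1)}+\gf\,U^{(0)}=0\quad\text{at }h=\lambda+\ell\,,\quad\text{for }(\rS,\ell=2)\text{ and }(\rA,\ell=1)\,.
\end{equation}
At each order in $g$ these are two independent linear equations, and they fix $X$ through order $g^5$. Equation \eqref{data} then gives the dimension and the OPE coefficient of every spinning twist-two operator through order $g^5$.

The Ward identities relate the central charges to the OPE coefficients of the two conserved currents: $C_T\propto\Df^2/a_{\rS,2}$ and $C_J\propto1/a_{\rA,1}$. With the intermediate values recorded in Appendix~\ref{app:val}, we obtain
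\begin{align}
\frac{C_T}{C_{T,\rm free}}=1+n\Big\{&-\frac5{12}g^2-\frac{7(N+8)}{36}g^3\nonumber\\
&-\Big[\frac{65N^2+1826N+10052}{1728}-\frac{2N^2+27N+106}{12}\zeta_3\Big]g^4\nonumber\\
&+\Big[\frac{205N^3-1866N^2+138108N+468704}{10368}\nonumber\\
&\quad-\frac{17N^3+338N^2+7600N+25984}{144}\zeta_3\nonumber\\
&\quad+\frac{2N^3+43N^2+522N+1728}{16}\zeta_4-\frac{5(2N^2+55N+186)}9\zeta_5\Big]g^5\Big\}\,,\label{CT}\\[4pt]
\frac{C_J}{C_{J,\rm free}}=1+n\Big\{&-\frac34g^2-\frac{N+16}8g^3+\Big[\frac{11N^2-110N-668}{64}+\frac{7N+26}4\zeta_3\Big]g^4\nonumber\\
&+\Big[\frac{14N^3+39N^2+2454N+7168}{64}-\frac{3N^3+16N^2+1140N+3664}{16}\zeta_3\nonumber\\
&\quad+\frac{21N^2+606N+2208}{16}\zeta_4-10(N+6)\zeta_5\Big]g^5\Big\}\,,\label{CJ}
\end{align}
up to $O(g^6)$. Eliminating $g$ with \eqref{epsg} gives \eqref{ising} at $N=1$. Numerically, the coefficients of $\ep^5$ are
\begin{center}
\begin{tabular}{cccc}
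\toprule
&$N=1$&$N=2$&$N=3$\\\midrule
$C_T/C_{T,\rm free}$&$-0.01954$&$-0.01764$&$-0.01536$\\
$C_J/C_{J,\rm free}$&&$-0.03350$&$-0.02940$\\\bottomrule
\end{tabular}
\end{center}

\subsection{Comparison with Known Results}

Through order $\ep^4$, \eqref{CT} and \eqref{CJ} reproduce \cite{AHvL,HvL}. The new order passes the following tests, none of which was used as an input.
\begin{itemize}
\item At order $1/N$ the central charges are known for all $d$ \cite{largeN}:
\begin{equation}
\frac{C_J}{C_{J,\rm free}}=1-\frac{8(d-1)}{d(d-2)}\gf\,,\qquad
\frac{C_T}{C_{T,\rm free}}=1-\Big[\frac{4\,\mathcal C}{d+2}+\frac{2(d^2+6d-8)}{d(d^2-4)}\Big]\gf\,,
\end{equation}
with $\mathcal C=\psi(3-\frac d2)+\psi(d-1)-\psi(1)-\psi(\frac d2)$. The coefficients of $\ep^5/N$ are $\frac7{32}-\frac3{16}\zeta_3$ and $\frac{205}{10368}-\frac{17}{144}\zeta_3+\frac18\zeta_4$. They match the $N^3$ terms in \eqref{CJ} and \eqref{CT}.

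\item For all $N$, the terms $\zeta_2$ and $\zeta_2\zeta_3$ cancel from both central charges, and the coefficient of $\zeta_4\ep^5$ is $\frac34$ times that of $\zeta_3\ep^4$. This is the pattern expected from massless propagator integrals \cite{BC,CDRS}. The individual rows of Table~\ref{tab:towers} do not have these properties.

\item For $N=1$, \eqref{cons} and the four-loop value of $\sigma_\rS$ give
\begin{equation}
a_{\phi^2}=2-\frac23\ep-\frac{34}{81}\ep^2+\Big(\frac{23\zeta_3}{54}-\frac{611}{4374}\Big)\ep^3\,,
\end{equation}
which is the known result \cite{review}. Its last term depends on $U^{(1)}$ at order $\ep^5$.

\item Since $\sigma_\rS\propto n$, the definition \eqref{X} requires $X_\rS$ to have a double zero at $N=-2$. The solution of \eqref{cons} has this zero through order $g^5$, which tests the odd-spin towers.

\item For $N=3$, the spin-two operator in the representation $\rT$ has
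\begin{equation}
\Delta=4-\ep+0.0082645\,\ep^2+0.0079856\,\ep^3-0.0014458\,\ep^4+0.0085309\,\ep^5\,.
\end{equation}
Its $[2/3]$ Pad\'e approximant at $\ep=1$ is $3.015701$, the value obtained from five-loop diagrams in \cite{HHKR}. This tests the last coefficient at the percent level.
\end{itemize}
For $N=1$, \eqref{main} provides a derivation of the five-loop dimensions for all spins, which were reconstructed from fixed spins in \cite{CDRS}. We have not compared the two closed forms term by term.

To conclude, crossing symmetry and the two wave equations reduce the twist-four contribution to a few constants, and this determines the twist-two data at order $\ep^5$. At order $\ep^6$ every twist contributes to the double discontinuity. The operators with $k\geq2$ then enter only through their leading OPE coefficients and one-loop dimensions, and it would be interesting to see whether crossing fixes their contribution in a similar way.

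\appendix

\section{Sums and Inversion Integrals}\label{app:int}

The Mellin transform \eqref{mellin} and the telescoping sum \eqref{tele} give $\cS[1]=yz\,\theta\hat k_{h_0-1}$, and hence $\theta\cS[j]=\hat k_{h_0-1}$. Summation by parts then gives
\begin{equation}
\cS[S_1]=yz\big[S_1(h_0-1)\,\theta\hat k_{h_0-1}+\tfrac12\hat k_{h_0}\big]\,.
\end{equation}
Integrating $C^2\cS[j^2f]=\cS[f]$ we find
\begin{equation}
\Sigma[f]=-\int_0^1\frac{dz}{z^2}\,\log z\;\cS[f]\,,\qquad \Sigma[S_1f]=\frac12\int_0^1\frac{dz}{z^2}\,(\kappa+2\zeta_2)\,\cS[f]\,.
\end{equation}
These formulas, with $\hat k_{h+1}=(2/z-1)\hat k_h-2\theta\hat k_h/h$, lead to Table~\ref{tab:sums}.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\toprule
&$h_0=2$&$h_0=3$\\\midrule
$\cS[1]$&$y-z$&$y+z-2\xi$\\
$\dot\cS[1]$&$(y-z)\log y-y\xi$&not needed\\
$2\cS[S_1]$&$(y+z)\xi$&$(y-z)\xi$\\
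$2\dot\cS[S_1]-2\zeta_2\cS[1]$&$(y+z)\kappa$&$(y-z)\kappa$\\
$D\cS[j]$&$\xi+z$&$\xi-z$\\
$D\dot\cS[j]$&$\kappa+z\log y-\xi$&$\kappa-z\log y+\xi-2\xi/y+2$\\
$c_1,\ \dot c_1$&$0,\ \ 2\zeta_2$&$2,\ \ 2\zeta_2-2$\\
$c_0,\ \dot c_0$&$0,\ \ 3\zeta_3$&$2\zeta_2,\ \ 4\zeta_2-3\zeta_3$\\
$\Sigma[1],\ \dot\Sigma[1]$&$\zeta_2,\ \ -3\zeta_3$&$2-\zeta_2,\ \ 3\zeta_3-4$\\
$\Sigma[S_1],\ \dot\Sigma[S_1]$&$\frac32\zeta_3,\ \ -\frac52\zeta_4$&$\frac12\zeta_3,\ \ 2\zeta_2-\frac72\zeta_4$\\
$\Sigma[S_1^2],\ \dot\Sigma[S_1^2]$&$2\zeta_4,\ \ 3\zeta_2\zeta_3-\frac{15}2\zeta_5$&$\zeta_4,\ \ \zeta_2\zeta_3-\frac52\zeta_5$\\
$\Sigma[j]$&$2\zeta_3-\zeta_2$&$2\zeta_3+\zeta_2-4$\\
\bottomrule
\end{tabular}
\caption{Collinear sums.}\label{tab:sums}
\end{table}

The kernel of $I$ is the Legendre function $2Q_{h-1}(1+2y)$. Its recursion relations imply, for any $h>1$,
\begin{align}
I_h\Big[\frac w{1+y}\Big]+I_{h-1}\Big[\frac w{1+y}\Big]&=\frac{2w(0)}{(h-1)^2}-\frac{I_h[w']-I_{h-1}[w']}{h-1}\,,\nonumber\\
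I_h\Big[\frac wy\Big]-I_{h-1}\Big[\frac wy\Big]&=-\frac{I_h[w']+I_{h-1}[w']}{h-1}\qquad\text{if }w(0)=0\,.\label{rec}
\end{align}
Together with \eqref{Ibasic} and the decay at large $h$, they give
\begin{gather}
I\big[\tfrac1{1+y}\big]=E\,,\quad I\big[\tfrac\xi y\big]=2Z\,,\quad I\big[\tfrac{\xi^2}y\big]=E^2\,,\quad I\big[\tfrac{\xi\log y}y\big]=-4S_1Z\,,\quad I\big[\tfrac{\Li_2(-y)}{1+y}\big]=-E_4\,,\nonumber\\
I[\Li_2(z)]=jE\,,\qquad I\big[\tfrac{y-\xi}{y^2}\big]=1-2J^2Z\,,\qquad I\big[\tfrac{\xi^2}{y^2}\big]=J^2E^2-2E+4Z\,.
\end{gather}
Since $\theta\cA=\Li_2(z)-\zeta_2-\xi^2/(2y)$, we also have
\begin{equation}
I[\cA]=\tilde Ej^2\,,\qquad I[\theta\cA]=\tilde Ej-\tfrac12E^2\,,\qquad I[y\partial_y\cA]=\tilde Ej+\zeta_2E-E_4\,.
\end{equation}
For all $h$ one finds $K=-2S_1E-P$, and for integer $h$
\begin{align}
P&=(-1)^{h-1}\big(2S_{-3}-4S_{-2,1}-\zeta_3\big)\,,\qquad \Phi=4\zeta_3S_1+4S_{3,1}-4S_{1,3}-6\zeta_4\,,\nonumber\\
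\Psi&=(-1)^{h-1}\big(2\zeta_3S_1-2\zeta_4-4S_{1,-3}-4S_{-3,1}+8S_{1,-2,1}\big)\,.
\end{align}
Equation \eqref{data} also requires derivatives in $h$. At $h=1$ the derivative of the kernel is $\kappa$, and direct integration gives $P'=-\zeta_4$, $\Phi'=2\omega$ and $\Psi'=\omega$, where $\omega=10\zeta_5-2\zeta_2\zeta_3$. Differentiating \eqref{rec} gives all other integer values. In particular,
\begin{equation}
\begin{array}{c|ccc}
h&P'&\Phi'&\Psi'\\\hline
2&6-4\zeta_2+\zeta_4&2\omega+4\zeta_2-4\zeta_3-12\zeta_4&-\omega+4\zeta_2+2\zeta_3-2\zeta_4\\[2pt]
3&3\zeta_2-\zeta_4-\frac{29}8&2\omega+\frac92\zeta_2-5\zeta_3-18\zeta_4+\frac{23}4&\omega-\frac{15}2\zeta_2-\frac52\zeta_3+3\zeta_4+\frac{23}4
\end{array}
\end{equation}

\section{Twist-Four OPE Coefficients at Third Order}\label{app:first}

Through order $g^3$ only the identity and $\phi^2$ contribute to the double discontinuity. We invert the order $z$ term of $\zb^\lambda u^{\gf}F$, suppressing $\M$, and subtract the descendants of the twist-two operators. The first subleading term of a block of twist $\tau$ is \cite{DO}
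\begin{equation}
z^{\tau/2+1}\Big[\frac{\lambda\ell}{\ell+\lambda-1}k_{h-1}+\frac\tau4k_h+\frac{\lambda(\Delta-1)h^2}{4(\Delta-\lambda)(4h^2-1)}k_{h+1}\Big]\,.
\end{equation}
We expand it to first order in $\tau/2-\lambda=O(g^2)$. The zeroth order is the harmonic extension of the $z^0$ term. After removing it, the identity leaves $\gf(\eta^{-\lambda}+\lambda\eta^e/e)$. The scalar leaves $X/\sigma^2$ times
\begin{equation}
\big[2\sigma-e-1+(e-\sigma)\log z\big]\,\eta^\sigma{}_2F_1(1,\sigma,1+\sigma,-\eta)+\lambda\eta^\sigma-e\,\eta^{1+\sigma}\,.
\end{equation}
These invert to
\begin{equation}\label{raw}
\gf(R_e+ej)+X\Big[2(\sigma-e)j+\sigma j^2-\frac{ej}{J^2-2}+(e-\sigma)j\log z\Big]\,.
\end{equation}
The first-order part of the descendants, which must be subtracted from \eqref{raw}, is
\begin{equation}
\frac{\Omega(h)}2+\frac e{2(2h-1)}\Big[\frac{\Omega(h+1)}h+\frac{\Omega(h-1)}{h-1}\Big]\,,\qquad \Omega=\gf R_e-XR_\sigma j\,.
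\end{equation}
The poles at $J^2=2$ cancel. We are left with $\langle a\rangle=2r_hV_0+\partial_h(2r_hV_1)$ and $\langle ax\rangle=2r_hV_1$ at $h=\lambda+1+\ell$, where
\begin{align}
V_0&=\tfrac12\gf(1-2eS_1+ej)+\M\Big\{X\Big[\big(\tfrac12-\sigma S_1+2\sigma-2e\big)j+\big(\sigma-\tfrac e2\big)j^2\Big]\Big\}\,,\nonumber\\
V_1&=\M\big\{X(e-\sigma)\big\}\,j\,.
\end{align}

\section{Values for the Conserved Currents}\label{app:val}

The towers enter \eqref{cons} and the central charges only through
\begin{equation}
t_1=\tfrac1n\,U^{(1)}_{\rm tow}\,,\qquad t_0=\tfrac1n\big(U^{(0)}_{\rm tow}+\partial_hU^{(1)}_{\rm tow}\big)\,,
\end{equation}
evaluated at $h=\lambda+\ell$. For the stress tensor,
\begin{align}
t_1={}&-\tfrac{4N^2+27N+110}{96}g^4+\Big[\tfrac{28N^3+1625N^2+11018N+29584}{1152}-\tfrac{n(N+8)}{12}\zeta_2+\tfrac{N^3+2N^2+192N+696}{24}\zeta_3\Big]g^5,\nonumber\\
t_0={}&\Big[-\tfrac{38N^2+613N+2274}{576}+\tfrac n{16}\zeta_2+\tfrac{5N+22}{12}\zeta_3\Big]g^4\nonumber\\
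&+\Big[\tfrac{7N^3-831N^2+5784N+20960}{1728}+\tfrac{12N^3+181N^2+1018N+2704}{288}\zeta_2-\tfrac{2N^3+99N^2+2314N+7548}{72}\zeta_3\nonumber\\
&\qquad+\tfrac{2N^3+43N^2+322N+848}{16}\zeta_4+\tfrac{5(2N^2+55N+186)}9\zeta_5\Big]g^5\,.
\end{align}
For the $O(N)$ current,
\begin{align}
t_1={}&-\tfrac n{32}g^4+\Big[\tfrac{5N^2+242N+592}{128}-\tfrac n2\zeta_2+\tfrac{9N+32}2\zeta_3\Big]g^5\,,\nonumber\\
t_0={}&\Big[\tfrac{35N-186}{64}+\tfrac n{16}\zeta_2-\tfrac{3(N-2)}4\zeta_3\Big]g^4+\Big[\tfrac{512-98N-N^2}{32}-\tfrac{n(N-16)}{16}\zeta_2\nonumber\\
&\qquad+\tfrac{9N^2-648}8\zeta_3-\tfrac{15N^2+66N-432}{16}\zeta_4+10(N+6)\zeta_5\Big]g^5\,.
\end{align}
In each central charge, the terms of order $g^5$ in $X$ appear only in the combination fixed by the corresponding condition \eqref{cons}. The separate components are therefore needed only through order $g^4$:
\begin{align}
X_\rS&=\tfrac12n^2g^2\Big[1-(N+14)g+\tfrac{105N+654}4g^2+\zeta_2(\nu_\rS^2-\sigma_\rS^2)\Big]\,,\nonumber\\
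X_\rT&=2g^2\Big[1-(2N+14)g+\tfrac{3N^2+157N+654}4g^2+\zeta_2(\nu_\rT^2-\sigma_\rT^2)\Big]\,.
\end{align}

\end{document}
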